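\documentclass{amsart}
\usepackage{amsmath,amscd,amssymb}
\font\tencyr=wncyr10
\font\sevencyr=wncyr7
\newcommand{\B}{\mbox{\tencyr B}}
\newcommand{\Bi}{\mbox{\sevencyr B}}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\newtheorem{cont}[subsection]{Contents}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\inv}{inv}
\newcommand{\E}{\mathbf E}
\newcommand{\A}{\mathbb A}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}

\begin{document}
\title[Id\`ele classes and embedding problems]{Id\`ele classes and the Brauer--Manin obstruction for embedding problems}
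\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
P\'al and Schlank proved that for an embedding problem over a global field, with abelian kernel of order prime to the characteristic, the Brauer--Manin obstruction decides both whether there is a solution and which ad\`elic solutions are global. We give a short proof of both results. Its main step constructs locally constant Brauer classes from the cohomology sequence of the id\`ele class group. This replaces the comparison of the Brauer--Manin pairing with the Poitou--Tate pairing.
\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper $F$ is a global field, with separable closure $\overline F$, absolute Galois group $\Gamma$ and set of places $|F|$. An embedding problem $\E$ over $F$ is given by a surjection $\phi$ of finite groups and a continuous homomorphism $\psi$:
$$\begin{CD} @.\Gamma\\ @.@VV{\psi}V\\ G_1@>{\phi}>>G_2.\end{CD}$$
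Its solutions are the continuous homomorphisms $g:\Gamma\to G_1$, surjective or not, with $\phi\circ g=\psi$. Put $M=\Ker(\phi)$, and write $\Sol(\E)$ for the set of solutions modulo conjugation by $M$.

For each $x\in|F|$ choose an $F$-embedding $\eta_x$ of $\overline F$ into a separable closure $\overline F_x$ of the completion $F_x$. It makes $\Gamma_x=\Gal(\overline F_x|F_x)$ a subgroup of $\Gamma$, and restricting $\psi$ gives an embedding problem $\E_x$ over $F_x$. An ad\`elic solution is a family $h=(h_x)_{x\in|F|}$ of solutions of the $\E_x$, almost all of which are unramified, that is, trivial on the inertia group. Let $\Sol_{\A}(\E)$ be the set of these families, each component being taken modulo conjugation by $M$. Restriction defines a map
$$r:\Sol(\E)\longrightarrow\Sol_{\A}(\E).$$

An embedding problem can have ad\`elic solutions and no global one. To account for this, P\'al and Schlank \cite{PS} attach to $\E$ a Brauer group $\Br(\E)$, with subgroups $\Br_1(\E)$ and $\B(\E)$ of algebraic and of locally constant classes. As in earlier work of Stix \cite{St}, Brauer classes can be paired with ad\`elic solutions. The subsets of $\Sol_{\A}(\E)$ orthogonal to the three groups are indicated by superscripts (see Definitions \ref{brauer} and \ref{pairing}). Our purpose is to give a simpler proof of the two main results of \cite{PS}, which are Theorems 1.1 and 1.2 there as well.

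\begin{thm}[P\'al--Schlank]\label{existence}
Suppose that $M$ is abelian, of order not divisible by $\operatorname{char}(F)$. If one of the four sets
$$\Sol(\E),\quad\Sol_{\A}^{\Br}(\E),\quad\Sol_{\A}^{\Br_1}(\E),\quad\Sol_{\A}^{\Bi}(\E)$$
is non-empty, then all of them are.
\end{thm}

\begin{thm}[P\'al--Schlank]\label{approximation}
Under the same hypothesis,
$$r\big(\Sol(\E)\big)=\Sol_{\A}^{\Br}(\E)=\Sol_{\A}^{\Br_1}(\E).$$
\end{thm}

There are two approaches in \cite{PS}. One, for number fields, turns $\E$ into a homogeneous space and applies theorems of Borovoi \cite{Bo} and Colliot-Th\'el\`ene--Xu \cite{CX}. The other computes $\Br(\E)$ by a spectral sequence and identifies $\B(\E)$ with a Tate--Shafarevich group. It then shows, using duality for complexes of Galois modules, that the Brauer--Manin pairing agrees up to sign with the Poitou--Tate pairing of Tate--Shafarevich groups. Theorem \ref{existence} follows because the latter is perfect. A comparison of these two pairings is the usual route to results of this kind: see \cite[Th\'eor\`eme 4.1]{DEZ} for gerbes, and \cite{HSz} and \cite{Do} for torsors.

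We avoid both the computation of $\Br(\E)$ and the comparison. Let $\Pi$ be the fibre product $G_1\times_{G_2}\Gamma$, let $\pi:\Pi\to\Gamma$ be the projection, and let $C$ be the id\`ele class group of $\overline F$, with its invariant isomorphism $\inv:H^2(\Gamma,C)\to\QZ$. Our main step is the following statement, whose proof takes one long exact sequence and needs no hypothesis on $M$.

\begin{prop}\label{key}
For every $\xi$ in the kernel of $\pi^*:H^2(\Gamma,C)\to H^2(\Pi,C)$ there is a $\beta\in\B(\E)$ such that $\langle h,\beta\rangle=\inv(\xi)$ for all $h\in\Sol_{\A}(\E)$. In particular this kernel is zero if $\Sol_{\A}^{\Bi}(\E)$ is non-empty.
\end{prop}

The class in $H^2(\Gamma,M)$ of the extension $\Pi$ is killed by $\pi^*$, and by a theorem of Tate it is detected by the homomorphisms $M\to C$. So Theorem \ref{existence} follows at once. Tate's theorem (Theorem \ref{tate} below) is all that we quote beyond class field theory. It is an ingredient of the proof in \cite{Mi} of the Poitou--Tate theorem, which \cite{PS} takes as given. Tate--Shafarevich groups, local duality and the vanishing of $H^3(\Gamma,\overline F^*)$ do not enter our argument. In particular we neither use nor reprove the comparison of pairings in \cite[Theorem 1.4]{PS}.

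We have not found the argument of Proposition \ref{key} in the literature, but the other ideas are known. Treating an embedding problem through its class in $H^2(\Gamma,M)$, and testing this class by duality, goes back to Hoechsmann \cite{Ho}, Neukirch \cite{Ne} and Poitou \cite{Po}. The closest use of id\`ele classes that we know is by Harpaz and Schlank \cite[\S10.6]{HS}, who extend Tate's theorem to complexes in order to compare the Brauer--Manin obstruction with a homological one. Over a local field, where the multiplicative group plays the part of $C$, an analogous injectivity condition characterises the vanishing of the elementary obstruction \cite[Theorem 2.5]{BCS}. Finally, we pass from Theorem \ref{existence} to Theorem \ref{approximation} by the twisting argument of descent theory (see \cite{CS} and \cite{Sk}), applied to the tautological cocycle of a split extension, which is also used by Harari and Stix \cite[\S1]{HSt}. Naturality of the cup product then does the work of the topological theorem in \cite[\S6]{PS}.

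\begin{cont}
The second section sets up the Brauer--Manin pairing, and the third proves Proposition \ref{key}. In the fourth we state Tate's theorem and derive one classical consequence. Theorems \ref{existence} and \ref{approximation} are proved in the fifth.
\end{cont}

\section{The Brauer group and the Brauer--Manin sets}

\begin{notn}\label{setup}
From now on $M$ is abelian, and its order $n$ is not divisible by $\operatorname{char}(F)$. Modules are discrete and cochains are continuous. The profinite group $\Pi=\{(y,\gamma)\in G_1\times\Gamma\mid\phi(y)=\psi(\gamma)\}$ is an extension
\begin{equation}\label{extension}
1\longrightarrow M\longrightarrow\Pi\stackrel{\pi}{\longrightarrow}\Gamma\longrightarrow1.
\end{equation}
Conjugation makes $M$ a $\Gamma$-module, and every $\Gamma$-module is a $\Pi$-module through $\pi$. Solutions $g$ of $\E$ correspond to continuous splittings $s(g):\gamma\mapsto(g(\gamma),\gamma)$ of (\ref{extension}). The same holds for $\E_x$ and the projection $\pi_x:\Pi_x\to\Gamma_x$, where $\Pi_x=\pi^{-1}(\Gamma_x)$.

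Let $\inv_x:\Br(F_x)=H^2(\Gamma_x,\overline F_x^*)\to\QZ$ be the local invariant. For non-archimedean $x$ let $U_x$ be the group of units of the maximal unramified extension of $F_x$. It is a module over the Galois group $\widehat{\mathbb Z}$ of that extension, and by \cite[(7.1.2)]{NSW}
\begin{equation}\label{units}
H^i(\Delta,U_x)=0\quad\text{for all $i\geq1$ and all open subgroups $\Delta\leq\widehat{\mathbb Z}$.}
\end{equation}
\end{notn}

\begin{defn}\label{brauer}
For $\beta\in H^2(\Pi,\overline F^*)$ let $\beta_x\in H^2(\Pi_x,\overline F_x^*)$ be obtained by restricting to $\Pi_x$ and applying $\eta_x$. Call $\beta$ \emph{algebraic} if its restriction to $M$ is zero, and \emph{locally constant} if $\beta_x\in\pi_x^*\Br(F_x)$ for all $x$. The images of these two kinds of classes in
$$\Br(\E)=H^2(\Pi,\overline F^*)/\pi^*\Br(F)$$
form the subgroups $\Br_1(\E)$ and $\B(\E)$, respectively.
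\end{defn}

Let $\mu$ be the group of roots of unity of $\overline F$. The groups $\overline F^*/\mu$ and $\overline F_x^*/\mu$ are uniquely $n$-divisible, so the natural maps
\begin{equation}\label{roots}
H^2(M,\mu)\longrightarrow H^2(M,\overline F^*)\longrightarrow H^2(M,\overline F_x^*)
\end{equation}
are isomorphisms. Thus our $\Br_1(\E)$ is the group which \cite{PS} defines using $H^2(M,\mu)$.

\begin{defn}\label{pairing}
For an ad\`elic solution $h$ and a class $\beta\in H^2(\Pi,\overline F^*)$ put
$$\langle h,\beta\rangle=\sum_{x\in|F|}\inv_x\big(s(h_x)^*\beta_x\big).$$
Let $\Sol_{\A}^{\Br}(\E)$, $\Sol_{\A}^{\Br_1}(\E)$ and $\Sol_{\A}^{\Bi}(\E)$ consist of those $h\in\Sol_{\A}(\E)$ which are orthogonal to $\Br(\E)$, to $\Br_1(\E)$ and to $\B(\E)$, respectively.
\end{defn}

The next lemma collects the formal properties of these definitions. They appear in \cite[\S\S2--3]{PS}; we check them to keep the paper self-contained.

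\begin{lemma}\label{formal}
The sum above is finite and defines a pairing $\Sol_{\A}(\E)\times\Br(\E)\to\QZ$. Moreover
$$r\big(\Sol(\E)\big)\subseteq\Sol_{\A}^{\Br}(\E)\subseteq\Sol_{\A}^{\Br_1}(\E)\subseteq\Sol_{\A}^{\Bi}(\E).$$
\end{lemma}

\begin{proof}
A cocycle representing $\beta$ takes finitely many values. For a large finite Galois extension $K|F$ these lie in $K^*$, and the cocycle is inflated from the image of $\Pi$ in $G_1\times\Gal(K|F)$. At almost every $x$ the values are units and both $K$ and $h_x$ are unramified. Then $s(h_x)^*\beta_x$ comes from $H^2(\widehat{\mathbb Z},U_x)=0$, so the sum is finite. Conjugating $h_x$ by an element of $M$ does not change it, since inner automorphisms act trivially on cohomology.

If $\beta=\pi^*\alpha$ with $\alpha\in\Br(F)$, or if $h=r(g)$, then the classes $s(h_x)^*\beta_x$ are the localisations of a single element of $\Br(F)$, namely $\alpha$ or $s(g)^*\beta$. In both cases $\langle h,\beta\rangle=0$ by global reciprocity. This gives the pairing and the first inclusion, and the second inclusion is trivial. Finally, if $\beta$ is locally constant, then $\beta_x$ restricts to zero on $M$, and by (\ref{roots}) so does $\beta$. Hence $\B(\E)\subseteq\Br_1(\E)$, which gives the third inclusion.
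\end{proof}

\section{Locally constant classes from id\`ele classes}

\begin{notn}\label{ideles}
Let $J$ be the direct limit of the id\`ele groups $J_K$ of the finite extensions $K$ of $F$ in $\overline F$. The id\`ele class group $C$ is defined by the exact sequence of $\Gamma$-modules
\begin{equation}\label{idelesequence}
1\longrightarrow\overline F^*\stackrel{j}{\longrightarrow}J\stackrel{q}{\longrightarrow}C\longrightarrow1.
\end{equation}
The embedding $\eta_x$ singles out a place of each $K$. Projection to these places is a $\Gamma_x$-homomorphism $p_x:J\to\overline F_x^*$ with $p_x\circ j=\eta_x$. For a class with coefficients in $J$, \emph{localisation at $x$} means restricting to $\Gamma_x$ (or to $\Pi_x$) and applying $p_x$. We again denote it by a subscript $x$.

By global class field theory (see \cite[Chapter VIII, \S1]{NSW}), localisation is an isomorphism $H^2(\Gamma,J)\to\bigoplus_x\Br(F_x)$, and there is an isomorphism $\inv:H^2(\Gamma,C)\to\QZ$ such that
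\begin{equation}\label{sum}
\inv(q_*\alpha)=\sum_{x\in|F|}\inv_x(\alpha_x)\quad\text{for all }\alpha\in H^2(\Gamma,J).
\end{equation}
As $\inv_x$ is onto for non-archimedean $x$, the map $q_*:H^2(\Gamma,J)\to H^2(\Gamma,C)$ is onto.
\end{notn}

\begin{proof}[Proof of Proposition \ref{key}]
Write $\xi=q_*\alpha$ with $\alpha\in H^2(\Gamma,J)$. Viewing (\ref{idelesequence}) as a sequence of $\Pi$-modules, we get an exact sequence
$$H^2(\Pi,\overline F^*)\stackrel{j_*}{\longrightarrow}H^2(\Pi,J)\stackrel{q_*}{\longrightarrow}H^2(\Pi,C).$$
Since $q_*\pi^*\alpha=\pi^*\xi=0$, there is a $\beta\in H^2(\Pi,\overline F^*)$ with $j_*\beta=\pi^*\alpha$. Localising this equation gives $\beta_x=\pi_x^*\alpha_x$ for every $x$, so $\beta$ is locally constant. For an ad\`elic solution $h$ each $s(h_x)$ is a section of $\pi_x$, and therefore
$$\langle h,\beta\rangle=\sum_{x\in|F|}\inv_x\big(s(h_x)^*\pi_x^*\alpha_x\big)=\sum_{x\in|F|}\inv_x(\alpha_x)=\inv(\xi).$$
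If $h\in\Sol_{\A}^{\Bi}(\E)$, the left side is zero, and so $\xi=0$.
\end{proof}

\section{Tate's duality theorem for the id\`ele class group}

\begin{notn}
For a profinite group $\Delta$, we take $\Ext_{\Delta}$ in the category of discrete $\Delta$-modules. The connecting map of an extension $e\in\Ext^1_{\Delta}(N,A)$ is written $\partial_e:H^1(\Delta,N)\to H^2(\Delta,A)$. Put $M^{\vee}=\Hom(M,\overline F^*)$. Cup products are formed with the evaluation pairing of $M$ and $M^{\vee}$, and $b_x$ is the restriction of $b\in H^1(\Gamma,M^{\vee})$ to $\Gamma_x$.
\end{notn}

\begin{thm}[Tate]\label{tate}
Let $N$ be a finite $\Gamma$-module of order not divisible by $\operatorname{char}(F)$.
\begin{enumerate}
\item[$(a)$] If $c\in H^2(\Gamma,N)$ and $f_*c=0$ for every $f\in\Hom_{\Gamma}(N,C)$, then $c=0$.
\item[$(b)$] If $e\in\Ext^1_{\Gamma}(N,C)$ and $\partial_e=0$, then $e=0$.
\end{enumerate}
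\end{thm}

\begin{proof}
Take $S=|F|$ in \cite[Theorem I.4.6]{Mi}, which is the duality theorem for class formations \cite[Theorem I.1.8]{Mi} applied to $C$. By that theorem the map
$$\Ext^i_{\Gamma}(N,C)\longrightarrow\Hom\big(H^{2-i}(\Gamma,N),\QZ\big)$$
given by the Yoneda product and $\inv$ has dense image for $i=0$ and is bijective for $i=1$. The first assertion is $(a)$, and the second contains $(b)$.
\end{proof}

The following consequence of $(b)$ is needed only for Theorem \ref{approximation}. It is the classical exactness of the Poitou--Tate sequence at its middle term \cite[Theorem I.4.10]{Mi}, and it also appears as \cite[Theorem 5.4]{PS}. We include the standard proof, following the method of \cite[\S I.4]{Mi}, to show that no further duality theorem is involved.

\begin{cor}\label{global}
For $x\in|F|$ let $a_x:\Gamma_x\to M$ be $1$-cocycles, almost all of them trivial on the inertia group. Suppose that
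$$\sum_{x\in|F|}\inv_x(a_x\cup b_x)=0\quad\text{for all }b\in H^1(\Gamma,M^{\vee}).$$
Then there is a $1$-cocycle $z:\Gamma\to M$ whose restriction to $\Gamma_x$ is cohomologous to $a_x$ for every $x$.
\end{cor}

\begin{proof}
Since $\overline F^*$ is $n$-divisible, every extension of $M^{\vee}$ by $\overline F^*$ splits as a sequence of abelian groups. So it is $\overline F^*\times M^{\vee}$ with an action
\begin{equation}\label{action}
\gamma(\lambda,\chi)=\big(\gamma\lambda\cdot(\gamma\chi)(a(\gamma)),\ \gamma\chi\big),
\end{equation}
where $a$ is a $1$-cocycle with values in $\Hom(M^{\vee},\overline F^*)=M$. This identifies $\Ext^1_{\Gamma}(M^{\vee},\overline F^*)$ with $H^1(\Gamma,M)$. Lifting a cocycle $b$ to the cochain $(1,b)$ shows that the connecting map is $b\mapsto a\cup b$. The same holds over $F_x$, compatibly with localisation, so we may regard $a_x$ as an extension of $M^{\vee}$ by $\overline F_x^*$.

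We assemble the $a_x$ into an extension by $J$. Choose a finite Galois extension $K|F$ and an exact sequence of $\Gamma$-modules
\begin{equation}\label{presentation}
0\longrightarrow L\longrightarrow P\longrightarrow M^{\vee}\longrightarrow0
\end{equation}
with $P$ free of finite rank over $\mathbb Z[\Gal(K|F)]$. By Shapiro's lemma and Hilbert's Theorem 90 we have $\Ext^1_{\Gamma_x}(P,\overline F_x^*)=0$. Hence $a_x$ is the push-out of (\ref{presentation}) along a $\Gamma_x$-homomorphism $t_x:L\to\overline F_x^*$. For almost all $x$ the field $K$, the $n$-th roots of unity and $a_x$ are unramified, and then (\ref{action}) shows that $a_x$ comes from an extension of $\widehat{\mathbb Z}$-modules of $M^{\vee}$ by $U_x$. As $\Ext^1_{\widehat{\mathbb Z}}(P,U_x)=0$ by (\ref{units}), for these $x$ we may choose $t_x$ with values in $U_x$.

The image of $t_x$ lies in $K_w^*$, where $w$ is the place of $K$ given by $\eta_x$. The $\Gal(K|F)$-module $\prod_{v|x}K_v^*$ is coinduced from $K_w^*$, so $t_x$ lifts to a $\Gamma$-homomorphism $L\to\prod_{v|x}K_v^*$, which has unit values whenever $t_x$ does. Together these lifts form a $\Gamma$-homomorphism $t:L\to J_K\subseteq J$ with $p_x\circ t=t_x$. The push-out $e\in\Ext^1_{\Gamma}(M^{\vee},J)$ of (\ref{presentation}) along $t$ has localisation $a_x$ at every $x$.

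By (\ref{sum}) and the naturality of connecting maps, for every $b\in H^1(\Gamma,M^{\vee})$ we have
$$\inv(\partial_{q_*e}b)=\sum_{x\in|F|}\inv_x\big((\partial_eb)_x\big)=\sum_{x\in|F|}\inv_x(a_x\cup b_x)=0.$$
So $q_*e=0$ by Theorem \ref{tate}$(b)$. By (\ref{idelesequence}), $e$ comes from a class in $\Ext^1_{\Gamma}(M^{\vee},\overline F^*)=H^1(\Gamma,M)$. Any cocycle $z$ in this class is as required.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{existence}]
By Lemma \ref{formal} it suffices to find a solution when $\Sol_{\A}^{\Bi}(\E)$ is non-empty. Let $c\in H^2(\Gamma,M)$ be the class of (\ref{extension}). The pull-back of this extension along $\pi$ is $\Pi\times_{\Gamma}\Pi\to\Pi$, which is split by the diagonal. So $\pi^*c=0$, and for every $f\in\Hom_{\Gamma}(M,C)$ we get
$$\pi^*(f_*c)=f_*(\pi^*c)=0.$$
By Proposition \ref{key} it follows that $f_*c=0$ for every $f$. Hence $c=0$ by Theorem \ref{tate}$(a)$. Thus (\ref{extension}) splits, and $\E$ has a solution.
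\end{proof}

\begin{proof}[Proof of Theorem \ref{approximation}]
By Lemma \ref{formal} it suffices to show that every ad\`elic solution $h$ orthogonal to $\Br_1(\E)$ comes from a global solution. Given such an $h$, Theorem \ref{existence} provides some solution $g$ of $\E$. The map
$$u:\Pi\longrightarrow M,\qquad u(y,\gamma)=y\,g(\gamma)^{-1}$$
is a $1$-cocycle, because $u(yy',\gamma\gamma')=y\,u(y',\gamma')\,y^{-1}\cdot u(y,\gamma)$. Its pull-back along $s(h_x)$ is the cocycle $a_x(\gamma)=h_x(\gamma)g(\gamma)^{-1}$, which is trivial on inertia for almost all $x$.

For $b\in H^1(\Gamma,M^{\vee})$ the class $u\cup\pi^*b\in H^2(\Pi,\overline F^*)$ is algebraic, since $\pi^*b$ restricts to zero on $M$. Cup products commute with pull-back, so
$$0=\langle h,u\cup\pi^*b\rangle=\sum_{x\in|F|}\inv_x(a_x\cup b_x).$$
By Corollary \ref{global} there are a cocycle $z:\Gamma\to M$ and elements $m_x\in M$ such that $z(\gamma)=m_x^{-1}\,\gamma(m_x)\,a_x(\gamma)$ for all $x$ and all $\gamma\in\Gamma_x$. As $z$ is a cocycle, $g'(\gamma)=z(\gamma)g(\gamma)$ is again a solution of $\E$. For $\gamma\in\Gamma_x$ we have
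$$g'(\gamma)=m_x^{-1}\,\gamma(m_x)\,h_x(\gamma)=m_x^{-1}\,h_x(\gamma)\,m_x.$$
Hence $r(g')=h$ in $\Sol_{\A}(\E)$.
\end{proof}

\end{document}
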